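\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Gaussian fluctuations and the growth constant of the homology torsion of determinantal hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the $d$-dimensional determinantal hypertree on $n$ vertices, where $d\ge2$. We show that $\log|H_{d-1}(T_n,\mathbb{Z})|$ satisfies a central limit theorem, with variance asymptotic to a positive multiple of $\binom nd$. We also express the limit $c_d$ of $\log|H_{d-1}(T_n,\mathbb{Z})|/\binom nd$ through the unique solution of a distributional fixed point equation, and deduce that
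\[c_d=\frac12\log\left(\frac{d+1}{e}\right)+\frac1{8d^2}+O(d^{-3}).\]
\end{abstract}

\section{Introduction}

Throughout the paper, $d\ge2$ is fixed. A \emph{hypertree} on $[n]=\{1,\dots,n\}$ is a $d$-dimensional simplicial complex $S$ that contains all faces of dimension less than $d$, has $\binom{n-1}d$ faces of dimension $d$, and has finite homology $H_{d-1}(S,\mathbb{Z})$. Kalai~\cite{Kalai} showed that the numbers
\begin{equation}\label{measure}
|H_{d-1}(S,\mathbb{Z})|^2\,n^{-\binom{n-2}d}
\end{equation}
add up to one. The random hypertree $T_n$ with these probabilities is called the \emph{determinantal hypertree}, since its $d$-faces form a determinantal process~\cite{Lyons03,Lyons09}.

Kahle and Newman~\cite{KN} studied the topology of $T_n$ for $d=2$, including the size of its torsion. In that dimension, Jung~\cite{Jung} recently proved that the $p$-part of the homology has a Cohen--Lenstra limit for each odd prime $p$. M\'esz\'aros found the local weak limit of $T_n$ in~\cite{Mlocal}, and used it in~\cite{Mtorsion} to prove a law of large numbers:
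\begin{equation}\label{LLN}
\frac{\log|H_{d-1}(T_n,\mathbb{Z})|}{\binom nd}\to c_d\ \text{ in probability},\qquad \frac12\log\left(\frac{d+1}e\right)\le c_d\le\frac12\log(d+1).
\end{equation}
Here $2c_d$ is the integral of the logarithm against the expected spectral measure of the Laplacian of the local limit. Building on work of Nachmias and Peled~\cite{NP}, M\'esz\'aros and Peled~\cite{MP} showed that the same constant governs the entropy of a large class of determinantal processes, and extended \eqref{LLN} to many regular complexes of high degree.

These results determine $\log|H_{d-1}(T_n,\mathbb{Z})|$ up to an error $o(n^d)$. Our first theorem gives the order of its fluctuations and their limit law.

\begin{theorem}\label{thmCLT}
There is a constant $0<v_d<\infty$ such that
\[\lim_{n\to\infty}\frac{\Var\log|H_{d-1}(T_n,\mathbb{Z})|}{\binom nd}=v_d.\]
Moreover,
\[\frac{\log|H_{d-1}(T_n,\mathbb{Z})|-\E\log|H_{d-1}(T_n,\mathbb{Z})|}{\sqrt{v_d\binom nd}}\]
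converges in distribution to a standard Gaussian.
\end{theorem}

The second theorem identifies $c_d$. It shows that the lower bound in \eqref{LLN} is never attained, but is asymptotically sharp.

\begin{theorem}\label{thmconst}\hfill
\begin{enumerate}[(a)]
\item There is exactly one probability measure on $(0,\infty)$ with the following property. If $Y_0,\dots,Y_d$ are independent samples from it and $W=Y_1+\dots+Y_d$, then
\begin{equation}\label{RDE}
\E\left[Y_0(1-e^{-t/Y_0})\right]=1-\exp\left(-\E\left[W(1-e^{-t/W})\right]\right)\qquad\text{for all }t>0.
\end{equation}
\item We have
\[c_d=\lim_{n\to\infty}\frac{\E\log|H_{d-1}(T_n,\mathbb{Z})|}{\binom nd}=\frac12\,\E\left[\log\frac W{Y_1}-W\log\left(1+\frac{Y_0}W\right)\right].\]
\item For all $d\ge2$, we have $c_d>\frac12\log\frac{d+1}e$. As $d\to\infty$,
\[c_d=\frac12\log\left(\frac{d+1}{e}\right)+\frac1{8d^2}+O(d^{-3}).\]
\end{enumerate}
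\end{theorem}

Equation \eqref{RDE} says that $1/Y_0$ is distributed as $1/W+\sum_i1/W_i$, where $(W_i)$ is an independent Poisson process of intensity $w\,\PP(W\in dw)$.

By \eqref{measure}, Theorem~\ref{thmCLT} is also a central limit theorem for the log-likelihood of $T_n$. Thus, for hypertrees, it refines the asymptotic equipartition property of~\cite{MP}. By the Borel--Cantelli lemma, it also makes the convergence in \eqref{LLN} almost sure under any coupling. We center at the expectation; we do not obtain an expansion of the expectation to accuracy $o(n^{d/2})$, or a formula for $v_d$.

\subsection{Outline of the proofs}

Up to a deterministic term, $2\log|H_{d-1}(T_n,\mathbb{Z})|$ is the logarithm $f(T_n)$ of the Gram determinant of the boundaries of the faces of $T_n$. Let $S_\eps$ be obtained by deleting each $d$-face of $T_n$ with probability $\eps$. For fixed $\eps$, a central limit theorem for $f(S_\eps)$ follows by polynomial approximation. The main task is to prove that
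\begin{equation}\label{tailintro}
\Var\big(f(T_n)-f(S_\eps)\big)\le C\eps^cn^d.
\end{equation}
The deleted faces are trivially negligible only when there are fewer than about $n^{d/2}$ of them. So we must follow $S_\eps$ down to polynomially small $\eps$, where local weak convergence gives no information.

By a Poincar\'e inequality, \eqref{tailintro} reduces to understanding the squared distance of the boundary of a face of $T_n$ from the span of the other boundaries in $S_\eps$. Let $q\in(0,1)$ solve $q=e^{-d(1-q)}$. We show that when $\eps$ is halved, this quantity is essentially unchanged for a proportion $q$ of the faces, and essentially halved for the others. The first alternative is caused by small cocycles. The second one comes from the strict concavity of the entropy function of the Bethe permanent, whose concavity is due to Vontobel~\cite{Vontobel}. Both are treated in Section~\ref{secstab}.

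The concavity argument needs a finite, approximate version of the recursion that Linial and Peled~\cite{LP16,LP19} used on trees, following Bordenave, Lelarge and Salez~\cite{BLS}. It holds once we know that distinct $(d-1)$-faces have almost orthogonal projections to the cohomology of $S_\eps$. We prove this in Section~\ref{secorth} by an induction on scales. Theorem~\ref{thmconst} is proved in Section~\ref{secconst}, and Theorem~\ref{thmCLT} in Section~\ref{secCLT}.

\section{Thinned hypertrees}

\subsection{Notation and linear algebra}

The positive constants $c,C$ depend only on $d$ and may change from line to line. We always assume that $n$ is large. Let $N=\binom nd$ and $r=\binom{n-1}d$. The letters $\sigma$ and $\tau$ denote faces of the simplex on $[n]$ of dimension $d$ and $d-1$, respectively. Two faces of the same dimension are \emph{adjacent} if they differ in one vertex. We write $\hat x=x/\|x\|$, with $\hat0=0$.

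Let $\partial$ be the $d$th boundary matrix of the simplex, let $b_\sigma\in\mathbb{R}^N$ be its columns, and let $\cZ$ be their span. Let $T$ be the set of $d$-faces of $T_n$. The matrix $P=\frac1n\partial^T\partial$ is an orthogonal projection of rank $r$, and for every set $A$ of $d$-faces,
\begin{equation}\label{marginals}
\PP(A\subset T)=\det P[A]\le\left(\frac{d+1}n\right)^{|A|},
\end{equation}
see~\cite[Section 2]{Mlocal}. Hence $\Pi=\frac1n\sum_\sigma b_\sigma b_\sigma^T$ is the orthogonal projection to $\cZ$. Its diagonal entries are $1-d/n$. We often use that the law of $T$ is invariant under permutations of $[n]$.

Let $f(S)=\log\det(\langle b_\sigma,b_{\sigma'}\rangle)_{\sigma,\sigma'\in S}$. By \eqref{measure} and \eqref{marginals},
\begin{equation}\label{fH}
f(T)=2\log|H_{d-1}(T_n,\mathbb{Z})|+\binom{n-2}{d-1}\log n.
\end{equation}

For a set $S$ of vectors, let $Q_S$ be the orthogonal projection to $\cZ\cap S^\perp$. Here we identify $\sigma$ with $b_\sigma$. We write $S+b$ and $S-b$ for adding and removing an element. Then
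\begin{equation}\label{update}
Q_{S+b}=Q_S-uu^T\ \text{ with }u=\widehat{Q_Sb},\qquad f(S+\sigma)-f(S)=\log\|Q_Sb_\sigma\|^2,
\end{equation}
the latter for $\sigma\notin S$ with $S+\sigma$ linearly independent. If $S\subset T$, then the vectors
\begin{equation}\label{dual}
\phi_\sigma=\frac{Q_{S-\sigma}b_\sigma}{\|Q_{S-\sigma}b_\sigma\|^2}\qquad(\sigma\in S)
\end{equation}
form the dual basis of $(b_\sigma)_{\sigma\in S}$ in its span. Thus $\Pi-Q_S=\sum_{\sigma\in S}b_\sigma\phi_\sigma^T$.

\subsection{Exact identities}

Give the faces of $T$ independent uniform marks in $[0,1]$. For $0<\eps\le1$, let $S_\eps$ consist of the faces with mark larger than $\eps$. When $\eps$ is understood, we write $S=S_\eps$, $s=1-\eps$ and
\[\xi_b=\xi_b(S)=\eps^{-1/2}Q_Sb,\qquad\xi_\sigma=\xi_{b_\sigma},\qquad\xi_\tau=\xi_{e_\tau},\]
where $(e_\tau)$ is the standard basis of $\mathbb{R}^N$. Furthermore, let
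\[Y_\tau=\|\xi_\tau\|^2,\qquad Y_{\tau\tau'}=\langle\xi_\tau,\xi_{\tau'}\rangle,\qquad D_\sigma=\|\xi_\sigma\|^2,\qquad\Xi_\sigma=\sum_{\tau,\tau'\subset\sigma,\ \tau\ne\tau'}|Y_{\tau\tau'}|.\]
Thus $|D_\sigma-\sum_{\tau\subset\sigma}Y_\tau|\le\Xi_\sigma$. We add a superscript $\eps$ when needed. Note that $\eps Y^\eps_\tau\le1$, and that $\eps Y_\tau^\eps$ and $\eps D^\eps_\sigma$ are nondecreasing in $\eps$.

We also need these objects with $\cZ$ replaced by a subspace $V\subset\cZ$. Let $\PP_V$ be the law of the thinned determinantal process with kernel $P^V=\frac1n\partial^T\Pi_V\partial$, where $\Pi_V$ is the orthogonal projection to $V$. Explicitly,
\begin{equation}\label{PV}
\PP_V(S=A)=s^{|A|}\eps^{\dim V-|A|}\det P^V[A].
\end{equation}
Under $\PP_V$, the vectors $\xi_b$ are defined using the projection to $V\cap S^\perp$. Part (a) below is the conditional intensity formula for determinantal processes, compare~\cite{GY}.

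\begin{lemma}\label{identities}
For every function $F$ and all vectors $b,b'$, the following hold.
\begin{enumerate}[(a)]
\item $\E_V\sum_{\sigma\in S}F(\sigma,S-\sigma)=\frac sn\E_V\sum_\sigma\|\xi_\sigma\|^2F(\sigma,S)$.
\item $\E_V[\|\xi_b\|^2F(S)]=\|\Pi_Vb\|^2\,\E_{V\cap b^\perp}F(S)$.
\item As $\eps$ decreases, $\langle\xi_b,\xi_{b'}\rangle$ and $\|\xi_b\|^2\|\xi_{b'}\|^2-\langle\xi_b,\xi_{b'}\rangle^2$ are martingales.
\end{enumerate}
\end{lemma}
\begin{proof}
Appending a vector multiplies a Gram determinant by the squared distance of the vector from the span of the previous ones. With \eqref{PV}, this gives (a). For (b), compute the Gram determinant of $\Pi_V(A+b)$ by appending $b$ either last or first.

Given $S_{\bar\eps}=A$, where $\bar\eps>\eps$, the set $S_\eps\setminus A$ has the law \eqref{PV} with $V=\cZ\cap A^\perp$ and parameter $\eps/\bar\eps$. So (b) and polarization give the first martingale. The second expression equals $\|\xi_b(S)\|^2\|\xi_{b'}(S+b)\|^2$, and we apply (b) twice.
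\end{proof}

In particular, $\E Y_\tau=1-d/n$ and $\E D_\sigma=d+1$. Given a second scale $\bar\eps>\eps$, we denote the corresponding objects by $\bar S,\bar Y_\tau$, and so on. Since $\bar S$ is an independent thinning of $S$, part (a) extends to functions of the pair $(S,\bar S)$. The factor $s$ becomes $1-\bar\eps$ if the sum on the left is over $\bar S$, and $\bar\eps-\eps$ if it is over $S\setminus\bar S$.

Let $\PP^\sigma$ be the law of $(S-\sigma,\bar S-\sigma)$ conditioned on $\sigma\in T$. It has density $D_\sigma/(d+1)$ with respect to the law of $(S,\bar S)$, and its second marginal has density $\bar D_\sigma/(d+1)$.

\subsection{An approximate recursion}

Let
\[\iota=\iota(\eps)=\frac1n+\max_{\tau\ne\tau'}\E|Y_{\tau\tau'}|.\]
By Lemma~\ref{identities}(c), $\iota$ is nonincreasing in $\eps$. Since $\sum_{\tau'}Y_{\tau\tau'}^2=Y_\tau/\eps$, symmetry gives
\begin{equation}\label{trivialiota}
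\iota(\eps)\le C(n\eps)^{-1/2}.
\end{equation}

For $\tau\subset\sigma$, let $\gamma_{\tau\sigma}=b_\sigma(\tau)\langle\xi_\tau,\xi_\sigma\rangle/D_\sigma$. Then $\sum_{\tau\subset\sigma}\gamma_{\tau\sigma}=1$, and the identity following \eqref{dual} gives
\begin{equation}\label{rowsum}
1-\frac dn-\eps Y_\tau(S)=\sum_{\sigma\in S,\ \sigma\supset\tau}\gamma_{\tau\sigma}(S-\sigma).
\end{equation}
Writing $b_\sigma(\tau)\xi_\sigma=\xi_\tau+\eta$, we define
\[W_{\tau\sigma}=\sum_{\tau'\subset\sigma,\ \tau'\neq\tau}Y_{\tau'},\qquad W^*_{\tau\sigma}=\min_{|x|\le1}\|\eta-x\xi_\tau\|^2.\]
Then $|W^*_{\tau\sigma}-W_{\tau\sigma}|\le\Xi_\sigma$, and $W^*_{\tau\sigma}$ can only decrease when faces are added to $S$.

\begin{lemma}\label{recursion}
Fix $\tau$, and let $\sigma\supset\tau$ be uniform and independent of $S$.
\begin{enumerate}[(a)]
\item If $|F|\le1$, then $\E[(1-\eps Y_\tau)F(S)]=s\,\E[Y_\tau F(S+\sigma)]+O(\iota)$.
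\item If $g:[0,\infty]\to[0,1]$ is continuous and $|zg'(z)|\le1$ on $(0,\infty)$, then
\[\E g(1/Y_\tau)=\eps\,\E[Y_\tau g(1/Y_\tau)]+s\,\E[Y_\tau g(1/Y_\tau+1/W^*_{\tau\sigma})]+O(\iota).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), multiply \eqref{rowsum} by $F(S)$, apply Lemma~\ref{identities}(a), and use that $|D_\sigma\gamma_{\tau\sigma}-Y_\tau|\le\Xi_\sigma$. For (b), let $a=1+\langle\eta,\xi_\tau\rangle/Y_\tau$ when $Y_\tau>0$. If $|a-1|\le1/2$, then $D_\sigma=a^2Y_\tau+W^*_{\tau\sigma}$, and \eqref{update} gives
\[\frac1{Y_\tau(S+\sigma)}=\frac1{Y_\tau}+\frac{a^2}{W^*_{\tau\sigma}}.\]
So in all cases $g(1/Y_\tau(S+\sigma))=g(1/Y_\tau+1/W^*_{\tau\sigma})+O(|a-1|)$. As $Y_\tau|a-1|\le\Xi_\sigma$, the claim follows from (a).
\end{proof}

\subsection{A Poincar\'e inequality}

Color each face of $T$ according to whether it lies in $\bar S$, $S\setminus\bar S$ or $T\setminus S$, and let $\mathcal X$ be the set of colored faces.

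\begin{lemma}\label{poincare}
For any two functions $F$ and $G$ of sets of colored faces,
\[\Var F(\mathcal X)\le\E\sum_{x\in\mathcal X}\big(F(\mathcal X)-G(\mathcal X-x)\big)^2.\]
\end{lemma}
\begin{proof}
The set $\mathcal X$ is determinantal with the rank $r$ projection kernel $P\otimes pp^T$, where $p$ lists the square roots of the probabilities of the colors. Its generating polynomial is therefore homogeneous and real stable, hence strongly log-concave. Consider the Markov chain that removes a uniform element $x$ and resamples $\mathcal X$ given $\mathcal X-x$. For a strongly log-concave law on $r$-element sets, this chain has spectral gap at least $1/r$ by~\cite[Theorem 1.1]{ALOV}. That is, $\Var F\le r\,\E\Var(F\mid\mathcal X-x)$, and the claim follows.
\end{proof}

\begin{lemma}\label{independence}
Let $\tau=\{t_1,\dots,t_d\}$ and $\tau_j^v=\tau\setminus\{t_j\}\cup\{v\}$ for $v\notin\tau$. Let $\varphi_v$ be a fixed function of $(Y_{\tau_j^v},\bar Y_{\tau_j^v})_{j=1}^d$ which is $1$-Lipschitz in each variable. Then
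\[\Var\Big(\frac1{n-d}\sum_{v\notin\tau}\varphi_v\Big)\le\frac C{n\eps^2}.\]
Consequently, $|\Cov(\psi(Y_\tau,\bar Y_\tau),\varphi_v)|\le C/(\eps\sqrt n)$ whenever $|\psi|\le1$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of the $d(n-d)$ faces $\tau^v_j$. Removing $\sigma$ from $S$ increases each $Y_{\tau'}$ by $u_\sigma(\tau')^2/\eps$, where $u_\sigma=\hat\xi_\sigma(S-\sigma)$. Since $u_\sigma$ is a unit vector, Lemma~\ref{identities}(a) gives
\[\E\sum_{\sigma\in S}\Big(\sum_{\tau'\in\Gamma}u_\sigma(\tau')^2\Big)^2\le\sum_{\tau'\in\Gamma}\frac sn\E\sum_\sigma\xi_\sigma(\tau')^2=s\sum_{\tau'\in\Gamma}\E Y_{\tau'}\le dn.\]
The same holds for $\bar S$. Now apply Lemma~\ref{poincare} with $G=F$. The last claim follows because the covariance does not depend on $v$.
\end{proof}

\section{Almost orthogonality}\label{secorth}

We call $\eps$ \emph{admissible} if it is a power of $1/2$ and $N^{-3/4}\le\eps\le1/4$. This section is devoted to the next lemma, which goes beyond the range of \eqref{trivialiota}.

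\begin{lemma}\label{orth}
For admissible $\eps$, we have $\iota(\eps)\le Cn^{-c}$.
\end{lemma}

We first show that if $\iota$ is small, then $Y_\tau$ is rarely small. Then we show that this in turn forces $\iota$ to be small at a much smaller scale.

\subsection{Small values of $Y_\tau$}

\begin{lemma}\label{small}
For admissible $\eps$ and $0<\kappa\le1/8$, we have
\[\PP(Y_\tau\le\kappa)\le C\beta\log(1/\eps),\qquad\text{where }\beta=\kappa+\frac{\iota(\eps)}\kappa+\frac1{\eps N\kappa^2}.\]
\end{lemma}
\begin{proof}
Let $g(z)=\kappa z/(1+\kappa z)$ and $h(y)=g(1/y)=\kappa/(\kappa+y)$. Let $H(S)$ be the average of $h(W^*_{\tau\sigma})$ over $\sigma\supset\tau$. Since $g(z+z')\le\kappa z+g(z')$, Lemma~\ref{recursion}(b) gives
\[\E h(Y_\tau)\le\kappa+s\,\E[Y_\tau H(S)]+O(\iota).\]
As $H$ is increasing in $S$, Lemma~\ref{recursion}(a) shows that $s\,\E[Y_\tau H(S)]\le\E H(S)+O(\iota)$. The function $h$ is decreasing and $1/\kappa$-Lipschitz, and $d\ge2$. So for adjacent $\tau,\tau'$ we obtain
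\[\E[h(Y_\tau)-h(Y_\tau+Y_{\tau'})]\le C\beta.\]
If $x\le4\kappa$ and $y>\kappa$, then $h(x)-h(x+y)\ge1/30$. Hence $\PP(Y_\tau\le4\kappa,\,Y_{\tau'}>\kappa)\le C\beta$. Any two faces, equal or not, are joined by a walk with at least one and at most $d$ steps between adjacent faces. So this bound extends to all pairs. If $p(x)$ denotes the proportion of faces with $Y_\tau>x$, then
\begin{equation}\label{pp}
\E[(1-p(4\kappa))\,p(\kappa)]\le C\beta.
\end{equation}

Let $\mathcal G_\eps$ be the event that $p(4\kappa)\ge1/2$. Take $\bar\eps=2\eps$, and condition on a value of $\bar S$ for which $\mathcal G_{2\eps}$ holds. Let $R$ be the average of $Y_\tau/\bar Y_\tau$ over the faces with $\bar Y_\tau>4\kappa$. By Lemma~\ref{identities}(c), $R$ has conditional mean $1$, and
\begin{equation}\label{cov}
\Cov(Y_\tau,Y_{\tau'}\mid\bar S)\le\E[Y_{\tau\tau'}^2\mid\bar S].
\end{equation}
Since $\E\sum_{\tau,\tau'}Y_{\tau\tau'}^2=r/\eps$, Chebyshev's inequality gives $\PP(\mathcal G_{2\eps},\,R<3/4)\le C/(\eps N\kappa^2)$. The ratios are at most $2$. So if $R\geq3/4$, at least a quarter of them exceed $1/4$, and $p(\kappa)\ge1/8$. With \eqref{pp}, we get $\PP(\mathcal G_{2\eps}\setminus\mathcal G_\eps)\le C\beta$.

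The same bound holds at all larger dyadic scales, and $\mathcal G_1$ always occurs. Thus $\PP(\mathcal G_\eps^c)\le C\beta\log(1/\eps)$. By \eqref{pp} again, $\E[1-p(4\kappa)]\le\PP(\mathcal G_\eps^c)+C\beta$.
\end{proof}

\subsection{Chains of faces}

Fix distinct vertices $x_1,\dots,x_{d-1}$. Let $y=(y_1,\dots,y_{d+1})$ be a uniform sequence of distinct other vertices, independent of $S$. For $0\le j\le d-1$, the face
\[\sigma_j=\{x_1,\dots,x_j,y_{j+1},\dots,y_{d+1}\}\]
is uniform in a family $\mathcal F_j$ of size $\Theta(n^{d+1-j})$. Write $\xi_j=\xi_{\sigma_j}$ and $\xi_{-1}=\xi_0$. For $K\ge1$, let $w_i^K(S)$ be the indicator of the event that
\[\|\xi_j(S)\|^2\le K\quad\text{and}\quad|\langle\xi_j(S),\xi_{j-1}(S)\rangle|\ge1/K\qquad\text{for all }0\le j\le i.\]
On this event, $\|\xi_j(S)\|^2\ge K^{-3}$ for $j\le i$. Given a vector $b$, let $\varrho_j=\langle\hat\xi_j(S),\hat\xi_b(S)\rangle$. Adding $b$ to $S$ decreases $\langle\xi_j,\xi_l\rangle$ by $\|\xi_j\|\|\xi_l\|\varrho_j\varrho_l$. This gives two implications.
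\begin{enumerate}[(G1)]
\item If $i\ge1$, $w_i^K(S)=1$ and $|\varrho_j|\le1/(2K^2)$ for all $j<i$, then $w_i^{2K}(S+b)=1$.
\item If $w_i^K(S+b)=1$ and $|\varrho_j|\le1/(2K^2)$ for all $j\le i$, then $w_i^{2K}(S)=1$.
\end{enumerate}
Taking suprema over all subspaces $V\subset\cZ$ and all unit vectors $b$, we define
\[\alpha_i(K)=\sup\E_V\big[w_i^K(S)\|\xi_b\|^2\varrho_i^2\big],\qquad\alpha_i^+(K)=\sup\E_V\big[w_i^K(S+b)\|\xi_b\|^2\varrho_i^2\big].\]

\begin{lemma}\label{chain}
For admissible $\eps$ and $0\le i\le d-1$, both $\alpha_i(K)$ and $\alpha_i^+(K)$ are at most $CK^Cn^{-2^{-i-1}}$.
\end{lemma}
\begin{proof}
We have $\sum_\sigma\langle\xi_\sigma,\xi_b\rangle^2=n\|\xi_b\|^2/\eps$, and either indicator forces $\|\xi_0(S)\|^2\ge1/K$. So $\alpha_0$ and $\alpha_0^+$ are at most $CK/(\eps N)\le CKn^{-1/2}$. Let $i\ge1$. By (G1),
\[\alpha_i(K)\le\alpha_i^+(2K)+4K^4\sum_{j<i}\alpha_j(K).\]
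Thus, by induction, it suffices to prove that
\begin{equation}\label{chainstep}
\alpha_i^+(K)\le CK^C\big(1/n+\alpha_{i-1}(K)+\alpha^+_{i-1}(K)\big)^{1/2}.
\end{equation}
Write $\sigma=\sigma_i$, $\omega=\sigma_{i-1}$ and $w=w_i^K$. When $\sigma\in S$, let $u=\hat\xi_\sigma(S-\sigma)$ and $z=\hat\xi_\omega(S-\sigma)$. Averaging over $y$ only, define the random positive semidefinite matrices
\[M_u=n\,\E_y\big[\one(\sigma\in S)w(S-\sigma)uu^T\big],\qquad M_z=n\,\E_y\big[\one(\sigma\in S)w(S-\sigma)zz^T\big].\]
Inequality \eqref{chainstep} follows from the three bounds below.

\emph{Step 1: $\alpha_i^+(K)\le2K^3\sup_V\E_V\|M_u\|$.} Fix $V$ and a unit vector $b$ with $\Pi_Vb\ne0$, and let $V'=V\cap b^\perp$. In this step the vectors $\xi$ refer to $V$, so those of $V'$ are $\xi(S+b)$. Apply Lemma~\ref{identities}(b), then the bound $w(S+b)\le K^3\|\xi_\sigma(S+b)\|^2w(S+b)$, and then Lemma~\ref{identities}(a) for $V'$. We obtain
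\[\E_V\big[w(S+b)\|\xi_b\|^2\varrho_i^2\big]\le\frac{K^3n}s\,\E_{V'}\big[\one(\sigma\in S)w(S-\sigma+b)\varrho_i(S-\sigma)^2\big].\]
If two linearly independent unit vectors have inner product $\varrho$, then their normalized dual vectors have inner product $-\varrho$. Hence
\[\varrho_i(S-\sigma)=-\langle\hat\xi_\sigma(S-\sigma+b),\hat\xi_b(S)\rangle.\]
The first vector on the right is the vector $u$ of $V'$, and the second does not depend on $y$. This proves the bound.

\emph{Step 2: $\|M_u\|\le K^4\|M_z\|$.} We have $V\cap(S-\sigma)^\perp=(V\cap S^\perp)\oplus\mathbb{R}u$. So the projection to the orthogonal complement of $V\cap S^\perp$, which does not depend on $y$, maps $z$ to $\langle z,u\rangle u$. Moreover, $|\langle z,u\rangle|\ge K^{-2}$ if $w(S-\sigma)=1$.

\emph{Step 3: $\E_V\Tr M_z^2\le C/n+CK\alpha^+_{i-1}(K)+CK^4\alpha_{i-1}(K)$.} Let primes refer to an independent copy of $y$. The event $\sigma=\sigma'$ contributes at most $Cn/|\mathcal F_i|\le C/n$. By two applications of Lemma~\ref{identities}(a), the rest is at most
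\[\E_V\big[\Theta\,w(S+\sigma')\,w'(S+\sigma)\langle z,z'\rangle^2\big],\]
where now $z=\hat\xi_\omega(S+\sigma')$, $z'=\hat\xi_{\omega'}(S+\sigma)$, and
\[\Theta=\|\xi_\sigma(S)\|^2\|\xi_{\sigma'}(S+\sigma)\|^2=\|\xi_{\sigma'}(S)\|^2\|\xi_\sigma(S+\sigma')\|^2.\]
Suppose that both indicators equal $1$. Then $\Theta\le K\|\xi_\sigma(S)\|^2$ and $\Theta\le K\|\xi_{\sigma'}(S)\|^2$. Let $\varrho=\langle\hat\xi_{\omega'}(S),\hat\xi_\sigma(S)\rangle$. We have
\[\|z'-\hat\xi_{\omega'}(S)\|^2=2-2\sqrt{1-\varrho^2}\le2\varrho^2,\qquad\langle z,\xi_{\omega'}(S)\rangle=\langle z,\xi_{\omega'}(S+\sigma')\rangle.\]
Since $\|\xi_{\omega'}(S)\|^2\ge K^{-3}$, it follows that
\[\Theta\langle z,z'\rangle^2\le4K\|\xi_\sigma(S)\|^2\varrho^2+2K^4\|\xi_{\sigma'}(S)\|^2\langle\hat\xi_\omega(S+\sigma'),\xi_{\omega'}(S+\sigma')\rangle^2.\]
For the first term, keep only the indicator $w'(S+\sigma)$ and condition on $y$. Its contribution is at most $CK\alpha^+_{i-1}(K)$. For the second, keep only $w(S+\sigma')$, condition on $y'$, and pass to $V\cap b_{\sigma'}^\perp$ by Lemma~\ref{identities}(b). Its contribution is at most $CK^4\alpha_{i-1}(K)$.
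\end{proof}

\subsection{The induction on scales}

\begin{proof}[Proof of Lemma~\ref{orth}]
Let $L$ be the largest power of two not exceeding $n^{2^{-d-2}}$. We show that if $\eps$ is admissible and $\iota(\eps)\le Cn^{-c}$, then $\iota(\eps/L)$ satisfies a bound of the same form, with new constants. Starting from \eqref{trivialiota} at $\eps=1/4$, a bounded number of such steps and the monotonicity of $\iota$ prove the lemma.

Let $K=n^\theta$ with a sufficiently small $\theta>0$, and fix $0\le i\le d-1$. The faces $\sigma_j$ and $\sigma_{j-1}$ share a $(d-1)$-face $\tau$. So $|\langle\xi_j,\xi_{j-1}\rangle|$ is at least $Y_\tau$ minus boundedly many terms $|Y_{\tau'\tau''}|$ with $\tau'\neq\tau''$, and the same is true for $j=0$. By Lemma~\ref{small} and Markov's inequality,
\begin{equation}\label{mostlygood}
\E[1-w_i^K(S)]\le CK^{-1/2}.
\end{equation}
Let $\sigma=\sigma_i$, let $\sigma'$ be an independent copy of it, and let $w=w_i^{2K}(S)$. Let $\tilde\xi$ refer to the scale $\eps/L$. We bound $\E|\langle\tilde\xi_\sigma,\tilde\xi_{\sigma'}\rangle|$ separately on $w=1$ and on $w=0$.

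Let $M=\E_y[w\hat\xi_\sigma\hat\xi_\sigma^T]$. Then $\E\Tr M^2\le CK^3\alpha_i(2K)\le CK^Cn^{-2^{-d}}$. Since $\langle\tilde\xi_\sigma,\tilde\xi_{\sigma'}\rangle=\sqrt L\langle\xi_\sigma,\tilde\xi_{\sigma'}\rangle$, the Cauchy--Schwarz inequality gives
\[\E\big[w|\langle\tilde\xi_\sigma,\tilde\xi_{\sigma'}\rangle|\big]\le\sqrt{2KL}\;\E\big[\|M\|^{1/2}\|\tilde\xi_{\sigma'}\|\big]\le CK^Cn^{-2^{-d-3}}.\]

By the Cauchy--Schwarz inequality and Lemma~\ref{identities}(c), the contribution of $w=0$ is at most $C\,\E[(1-w)D_{\sigma'}]^{1/2}$. By (G2),
\[\E[(1-w)D_{\sigma'}]\le\E\big[(1-w_i^K(S+\sigma'))D_{\sigma'}\big]+CK^4\sum_{j\le i}\alpha_j^+(K).\]
By Lemma~\ref{identities}(a), the first term on the right equals
\[\frac1s\,\E\left[\frac{n|S\cap\mathcal F_i|}{|\mathcal F_i|}\,(1-w_i^K(S))\right].\]
The fraction has a bounded second moment by \eqref{marginals}, so this is at most $CK^{-1/4}$ by \eqref{mostlygood}.

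Altogether, $\E|\langle\tilde\xi_\sigma,\tilde\xi_{\sigma'}\rangle|\le Cn^{-c}$. With probability at least $1/2$ we have $|\sigma\cap\sigma'|=i$. By symmetry, the bound therefore holds for any two fixed faces that share at most $d-1$ vertices. Finally, $\tilde\xi_\tau=\frac1n\sum_{\sigma\supset\tau}b_\sigma(\tau)\tilde\xi_\sigma$. For $\tau\ne\tau'$, only $O(n)$ of the pairs $\sigma\supset\tau$, $\sigma'\supset\tau'$ share $d$ or more vertices, and together they contribute $O(1/n)$ to $\E|\langle\tilde\xi_\tau,\tilde\xi_{\tau'}\rangle|$.
\end{proof}

For admissible $\eps$, we have $1/n\le\eps^{1/d}$ and $1/(\eps N)\le\eps^{1/3}$. So Lemmas~\ref{orth} and~\ref{small} give
\begin{equation}\label{apriori}
\iota(\eps)\le C\eps^c,\qquad\PP(Y_\tau\le\kappa)\le C\kappa\log(1/\eps)\quad\text{for all }\kappa\ge\eps^c.
\end{equation}

\section{The two types of faces}\label{secstab}

\subsection{Stabilization of $Y_\tau$}

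The next lemma is a quantitative form of the concavity proved in~\cite{Vontobel}. It is false for $d=1$.

\begin{lemma}\label{bethe}
Let $p,\bar p$ be probability vectors with $d+1$ coordinates, all at least $\delta>0$. Then
\[\mathcal D(p,\bar p):=\sum_i(p_i-\bar p_i)\log\frac{p_i(1-p_i)}{\bar p_i(1-\bar p_i)}\ge\delta\|p-\bar p\|^2.\]
\end{lemma}
\begin{proof}
Suppose that $\sum x_i=0$. Let $\Sigma=\sum x_i^2/p_i$ and $a_{jl}=p_jp_l(x_j/p_j-x_l/p_l)^2$. Then
\[\sum_{j<l}a_{jl}=\Sigma,\qquad\sum_{j<l,\ j,l\ne i}a_{jl}=(1-p_i)\Sigma-\frac{x_i^2}{p_i}.\]
Multiply the second identity by $p_i/(1-p_i)$ and sum over $i$. Every pair $j<l$ occurs, because $d\ge2$. Hence
\[\sum_i\left(\frac1{p_i}-\frac1{1-p_i}\right)x_i^2\ge\delta\Sigma\ge\delta\|x\|^2.\]
Take $x=p-\bar p$, and integrate this bound along the segment from $\bar p$ to $p$.
\end{proof}

\begin{lemma}\label{stab}
Let $\eps$ be admissible, $\bar\eps=2\eps$, and $R_\tau=Y_\tau/\bar Y_\tau\in[0,2]$, where $0/0=1$. Then $\E(R_\tau-1)^2\le C\eps^c$.
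\end{lemma}
\begin{proof}
Let $K=\eps^{-\theta}$, where $\theta>0$ is so small that $\eps,\iota\le CK^{-100}$ and \eqref{apriori} applies to $\kappa=K^{-5}$. We may assume that $K$ is large. Let $F_\tau=\log\max(R_\tau,\eps)$, so $|F_\tau|\le C\log K$. Fix a face $\sigma$ and drop it from the indices. A superscript $+$ means that $\sigma$ has been added to both $S$ and $\bar S$.

Subtract the two versions of \eqref{rowsum} for $S$ and $\bar S$, multiply by $F_\tau$, sum over all $\tau$, and take expectations. Since $D\gamma_\tau^2\le Y_\tau$, we have $\E^\sigma\gamma_\tau^2\le1$, and likewise $\E^\sigma\bar\gamma_\tau^2\le1$. So the faces of $S\setminus\bar S$ contribute $O(\eps N\log K)$, as does the left hand side of \eqref{rowsum}. By symmetry,
\begin{equation}\label{balance}
\E^\sigma\sum_{\tau\subset\sigma}(\gamma_\tau-\bar\gamma_\tau)F_\tau^+=O(\eps\log K).
\end{equation}

Let $\mathcal E$ be the event that
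\[\Xi\le K^{-50}D,\qquad\bar\Xi\le K^{-50}\bar D,\qquad\bar D\le KD,\qquad\bar Y^+_\tau\le K\ \text{ for all }\tau\subset\sigma.\]
Lemma~\ref{identities}(c) gives $\E[\bar D\bar Y_\tau^+]\le d+1$. Using the densities of $\PP^\sigma$ and Markov's inequality, we see that $\PP^\sigma(\mathcal E^c)\le C/K$. On $\mathcal E$, by \eqref{update},
\begin{equation}\label{gammaY}
\gamma_\tau=Y_\tau/D+O(K^{-50}),\qquad Y_\tau^+/D=Y_\tau/D-\gamma_\tau^2=\gamma_\tau(1-\gamma_\tau)+O(K^{-50}),
\end{equation}
and the same holds with bars. We split $\mathcal E$ into three parts.
\begin{itemize}
\item Suppose that $\bar D>K^3$. Then $\bar\gamma_\tau(1-\bar\gamma_\tau)=O(K^{-2})$ for all $\tau$, so all but one of the $\bar\gamma_\tau$ are $O(K^{-2})$. As $Y_\tau/D\le2K\bar Y_\tau/\bar D$, the same coordinates of $\gamma$ are $O(1/K)$. Hence $\|\gamma-\bar\gamma\|\le C/K$.
\item The event that $\bar D\le K^3$ and $\min_{\tau\subset\sigma}Y_\tau<K^{-5}$ has $\PP^\sigma$-probability at most $C/K$, by \eqref{apriori} and $D\le2K^3$.
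\item On the remaining part $\mathcal R$, all $\gamma_\tau$ and $\bar\gamma_\tau$ are at least $cK^{-8}$. By \eqref{gammaY}, we have $R^+_\tau>\eps$ and
\[F_\tau^+=\log\frac{\gamma_\tau(1-\gamma_\tau)}{\bar\gamma_\tau(1-\bar\gamma_\tau)}+\log\frac D{\bar D}+O(K^{-40}).\]
The second term cancels from the sum in \eqref{balance}.
\end{itemize}
We bound the contribution to \eqref{balance} of the two events of small probability by the Cauchy--Schwarz inequality, and obtain
\begin{equation}\label{dissipation}
\E^\sigma[\mathcal D(\gamma,\bar\gamma)\one_{\mathcal R}]\le CK^{-1/3}.
\end{equation}

Let $J=K^{1/100}$. Let $\mathcal R_1$ be the event that $\Xi,\bar\Xi\le K^{-60}$, and $Y_\tau\ge1/J$ and $\bar Y_\tau\le J$ for all $\tau\subset\sigma$. Then $\mathcal R_1\subset\mathcal R$, and $\PP(\mathcal R_1^c)\le CJ^{-1/2}$ by \eqref{apriori}. On $\mathcal R_1$, we have $D\ge c/J$ and $\gamma_\tau,\bar\gamma_\tau\ge cJ^{-2}$. So Lemma~\ref{bethe} and \eqref{dissipation} give $\E[\|\gamma-\bar\gamma\|^2\one_{\mathcal R_1}]\le CJ^3K^{-1/3}$. On $\mathcal R_1$ we also have
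\[|R_\tau-D/\bar D|\le CJ^2(\|\gamma-\bar\gamma\|+K^{-50})\]
by \eqref{gammaY}. Therefore $\E(R_\tau-R_{\tau'})^2\le CJ^{-1/2}$ for distinct $\tau,\tau'\subset\sigma$.

Finally, $\E[R_\tau\mid\bar S]=1$, so by \eqref{cov},
\[\E(R_\tau-1)^2=\frac12\E(R_\tau-R_{\tau'})^2+\Cov(R_\tau,R_{\tau'})\le CJ^{-1/2}+\E\left[\frac{Y_{\tau\tau'}^2}{\bar Y_\tau\bar Y_{\tau'}}\one(\bar Y_\tau\bar Y_{\tau'}>0)\right].\]
The last fraction is at most $4$, and it is at most $K^{-100}$ on $\mathcal R_1$.
\end{proof}

Chebyshev's inequality and a union bound over the dyadic scales give the following.

\begin{corollary}\label{cauchy}
For admissible $\eps\le\eps_0$, we have $\PP\big(|Y^\eps_\tau-Y_\tau^{\eps_0}|>C\eps_0^cY_\tau^{\eps_0}\big)\le C\eps_0^c$.
\end{corollary}

\subsection{Faces close to the span of the others}

Let $\Phi(y,t)=y(1-e^{-t/y})$ and $\Phi(0,t)=0$. This function is concave and homogeneous of degree one in $(y,t)$, nondecreasing in both variables, and at most $\min(y,t)$. Define
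\[A(t)=\E\Phi(Y_\tau,t),\qquad B(t)=\E\Phi(W_{\tau\sigma},t).\]
Since $\Phi$ is superadditive,
\begin{equation}\label{superadd}
B(t)\ge dA(t/d).
\end{equation}

\begin{lemma}\label{approxRDE}
For all $0<\eps\le1$ and $t>0$, we have
\[A(t)=1-e^{-\eps t-sB(t)}+O\big((1+t)\eps^{-1}n^{-1/4}\big).\]
\end{lemma}
\begin{proof}
Let $\beta=\eps^{-1}n^{-1/4}$, and apply Lemma~\ref{recursion}(b) with $g(z)=e^{-tz}$. The function $w\mapsto e^{-t/w}$ is $1/t$-Lipschitz, and $Y_\tau\le1/\eps$. So by \eqref{trivialiota} and Lemma~\ref{independence}, we can replace $W^*_{\tau\sigma}$ with $W_{\tau\sigma}$ and factorize the last expectation, at a total cost of $O(\beta^2(1+1/t))$. This gives
\[A'(t)=(1-A(t))(\eps+sB'(t))+O(\beta^2(1+1/t)).\]
The error is also bounded, so it is $O(\beta(1+t^{-1/2}))$. Now solve this linear equation with $A(0)=B(0)=0$.
\end{proof}

Recall that $q\in(0,1)$ solves $q=e^{-d(1-q)}$.

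\begin{lemma}\label{typeI}
For admissible $\eps$ and $1\le t\le\eps^{-c}$, we have $\PP^\sigma(D_\sigma\le t^2)\ge1-q-Ct^{-c}$.
\end{lemma}
\begin{proof}
We may assume that $\eps$ is small. Use Lemma~\ref{approxRDE} at the smallest dyadic scale $\eps_0\ge\eps^{1/(8d)}$, noting that $\eps_0\ge n^{-1/8}$. By Corollary~\ref{cauchy}, at scale $\eps$ we obtain
\[A(t)=1-e^{-B(t)}+O((1+t)\eps^c).\]
Corollary~\ref{cauchy} and \eqref{apriori} at a small fixed scale also show that $A(1)\ge c$.

Let $h(x)=1-e^{-dx}$. By \eqref{superadd}, $A(d^{k+1})\ge h(A(d^k))-Cd^k\eps^c$. The function $h$ is increasing and $d$-Lipschitz on $[0,\infty)$, and its iterates from any positive point converge geometrically to $1-q$. Hence $A(d^k)\ge1-q-Ce^{-ck}-Ckd^k\eps^c$. It follows that $A(t)\ge1-q-Ct^{-c}$ for $1\le t\le\eps^{-c}$, with a smaller $c$. Finally,
\[\PP^\sigma(D_\sigma\le t^2)=\E[Y_\tau\one(D_\sigma\le t^2)]+O(\iota)\ge A(t)-t\,\PP(D_\sigma>t^2)-C\iota,\]
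and $\PP(D_\sigma>t^2)\le(d+1)/t^2$.
\end{proof}

\subsection{Faces detected by small cocycles}

We now account for the remaining proportion $q$. A \emph{pattern} of size $k$ at $\sigma$ is a pair of sets $U=\{\tau_1,\dots,\tau_k\}$ and $J=\{\sigma_1,\dots,\sigma_k\}$ that can be built as follows. Let $\sigma_1=\sigma$ and $\tau_1\subset\sigma$. For $i\ge2$, obtain $\sigma_i$ by adding a vertex $v_i\notin\sigma_1\cup\dots\cup\sigma_{i-1}$ to one of $\tau_1,\dots,\tau_{i-1}$, and choose $\tau_i\subset\sigma_i$ containing $v_i$.

Then $\sigma$ contains exactly one member of $U$. Every other face of $J$ contains exactly two, and these pairs form a tree on $U$. The pattern \emph{occurs} if $J$ is the set of all faces of $T$ that contain a member of $U$. In that case, there is a vector $\phi\in\{0,\pm1\}^N$ with support $U$ such that
\begin{equation}\label{cocycle}
\langle\phi,b_\sigma\rangle=1\qquad\text{and}\qquad\phi\perp T-\sigma.
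\end{equation}

We will also use that a nonzero vector orthogonal to $\cZ$ has more than $n-d$ nonzero entries. Indeed, if $\tau$ is in its support, then each $\sigma\supset\tau$ contains a further member of the support.

\begin{lemma}\label{typeII}
Let $k\le n^{1/3}$. Given $\sigma\in T$, a pattern of size at most $k$ occurs at $\sigma$ with probability at least $q-Ce^{-ck}-Ck^2/n$.
\end{lemma}
\begin{proof}
Two different such patterns cannot both occur, because the difference of their vectors $\phi$ would be nonzero and orthogonal to $\cZ$. By Cayley's formula, there are at least
\[(d+1)\,\big(d(n-d-j)\big)^{j-1}\frac{j^{j-2}}{(j-1)!}\]
patterns of size $j$ at $\sigma$. Fix one of them, with $j\le k$. Let $\Lambda$ be the set of all $d$-faces containing a member of $U$. Let $\partial_U$ consist of the rows of $\partial$ indexed by $U$, and let $P_U$ be the orthogonal projection to their span.

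These rows are supported on $\Lambda$. Complete them to a basis of the row space of $\partial$ by an orthonormal basis of the range of $P-P_U$. The maximal minors whose columns meet $\Lambda$ in $J$ are block triangular. Summing their squares, we get
\[\PP(T\cap\Lambda=J)=\frac{\det(\partial[U,J])^2}{\det(\partial_U\partial_U^T)}\det\big(I-(P-P_U)[\Lambda]\big).\]
The matrix $\partial[U,J]$ is triangular with diagonal entries $\pm1$, and the denominator is at most $n^j$. The trace of $(P-P_U)[\Lambda]$ is at most $(d+1)j-j=dj$. Its norm is at most $(d+1)j/n$, because $\frac1n\partial_U^T\partial_U\preceq P_U$ and every other row of $\partial$ has at most $j$ nonzero entries in $\Lambda$. So the pattern occurs with probability at least $n^{-j}e^{-dj}(1-Cj^2/n)$.

Dividing by $\PP(\sigma\in T)=(d+1)/n$, we obtain the lower bound
\[(1-Ck^2/n)\sum_{j\le k}\frac{e^{-dj}(dj)^{j-1}}{j!}.\]
The summands decay exponentially. They give the law of the size of a Poisson$(d)$ Galton--Watson tree on the event of extinction, so their total is $q$.
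\end{proof}

\section{The growth constant}\label{secconst}

In this section we prove Theorem~\ref{thmconst}. That the limit of the normalized expectation is the constant in \eqref{LLN} follows from the variance bound of Theorem~\ref{thmCLT}. Let $\mathcal C$ be the cone of continuous, concave, nondecreasing functions on $[0,\infty)$ that vanish at $0$.

\subsection{Existence and uniqueness of the fixed point}\label{secfixed}

For $\eps<\eps'$, the ratio $Y_\tau^\eps/Y_\tau^{\eps'}$ is at most $\eps'/\eps$ and has conditional mean $1$. For $\psi\in\mathcal C$, we have $|\psi(y')-\psi(y)|\le\psi(y)|y'/y-1|$. Hence
\begin{equation}\label{lipschitz}
|\E\psi(Y_\tau^\eps)-\E\psi(Y_\tau^{\eps'})|\le2(\eps'/\eps-1)\,\E\psi(Y_\tau^{\eps'}),
\end{equation}
and the same holds for $W_{\tau\sigma}$.

Every sequence of values of $n$ has a subsequence along which the variables $Y^\eps_\tau$ with rational $\eps$ converge jointly in distribution. By \eqref{lipschitz}, $Y_\tau^\eps$ then converges in distribution for every $\eps\in(0,1]$. We work along such a subsequence, and denote the limits by $Y^\eps$. They satisfy $Y^\eps\le1/\eps$ and $\E Y^\eps=1$. By Lemma~\ref{independence}, the faces of $\sigma$ give independent copies $Y^\eps_0,\dots,Y_d^\eps$ in the limit. By \eqref{trivialiota}, $D_\sigma$ converges to $D^\eps=Y_0^\eps+W^\eps$, where $W^\eps=Y_1^\eps+\dots+Y_d^\eps$. By Lemma~\ref{approxRDE}, the limits $A_\eps,B_\eps$ of $A,B$ satisfy
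\begin{equation}\label{RDEeps}
\E[Y^\eps e^{-t/Y^\eps}]=1-A_\eps(t)=e^{-\eps t-sB_\eps(t)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmconst}(a)]
By Corollary~\ref{cauchy} and \eqref{apriori}, $Y^{2^{-j}}$ converges in probability to a variable $Y\in(0,\infty)$. By \eqref{RDEeps}, its law solves \eqref{RDE}.

For uniqueness we use a comparison argument, similar in spirit to~\cite{YP}. Let $Y$ be any solution. Letting $t\to\infty$ gives $\E Y\le1$ and $\E Y=1-e^{-d\E Y}$, so $\E Y=1-q$. Define a finite measure $\nu$ by $\int g\,d\nu=\E[Wg(1/W)]$, and let $Z_\nu$ be the sum of the points of a Poisson process of intensity $\nu$. By \eqref{RDE} and the uniqueness of Laplace transforms, $\E g(Z_\nu)=\E[Yg(1/Y)]$ for every bounded $g$ with $g(0)=0$. In particular,
\[m(x):=\E\min(Y,x)=\E g_x(Z_\nu),\qquad\text{where }g_x(z)=\min(1,xz).\]

Let primes refer to a second solution, and suppose that $\lambda=\inf_{x>0}m'(x)/m(x)<1$. The ratio is continuous and tends to $1$ at both $0$ and $\infty$. So the infimum is attained at some $x$, and $\lambda>0$.

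Every $\psi\in\mathcal C$ is a mixture of the functions $\min(\cdot,t)$, $0<t\le\infty$. So $\E\psi(Y')\ge\lambda\E\psi(Y)=\E\psi(IY)$, where $I$ is an independent Bernoulli$(\lambda)$ variable. Replacing the summands one at a time and then using concavity, we get
\[\E\psi(W')\ge\E\psi\Big(\sum_{i=1}^dI_iY_i\Big)\ge\E\Big[\frac{\sum_iI_iY_i}W\psi(W)\Big]=\lambda\,\E\psi(W).\]
If $g\in\mathcal C$ is bounded, then $w\mapsto wg(1/w)$ is in $\mathcal C$. Thus $\int g\,d(\nu'-\lambda\nu)\ge0$. For $Z=Z_{(1-u)\lambda\nu+u\nu'}$, it follows that
\[\frac{d}{du}\E g_x(Z)=\int\E[g_x(Z+z)-g_x(Z)]\,(\nu'-\lambda\nu)(dz)\ge0.\]
Hence $m'(x)\ge\E g_x(Z_{\lambda\nu})$. The function $u\mapsto\E g_x(Z_{u\nu})$ is concave, because its second derivative is an integral of second differences of $g_x$. It is analytic, bounded on $[0,\infty)$, nonconstant and zero at $0$, so it is not linear on $[0,1]$. Therefore $m'(x)>\lambda m(x)$, a contradiction. So $m'\ge m$, and by symmetry $m'=m$. This function determines the law.
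\end{proof}

The solution $Y$ is not constant, because $Z_\nu$ is unbounded.

\subsection{The limit of the expectation}

\begin{proof}[Proof of Theorem~\ref{thmconst}(b)]
Add the faces of $T$ in decreasing order of their marks. By \eqref{update},
\[\E f(T)=r\int_0^1\E^\sigma\log(\eps D^\eps_\sigma)\,d\eps.\]
By Jensen's inequality, the integrand lies between $\log(\eps(d+1))$ and $\log(d+1)$. So along our subsequence,
\begin{equation}\label{integralformula}
\lim\frac{\E f(T)}N=\int_0^1\frac{\E[D^\eps\log(\eps D^\eps)]}{d+1}\,d\eps=\int_0^1\E[Y_0^\eps\log(\eps D^\eps)]\,d\eps.
\end{equation}
We evaluate this by finding an antiderivative. Write $[g]=\int_0^\infty g(t)t^{-2}dt$. Integration by parts and Frullani's integral give
\begin{gather}
\big[(1-e^{-tx})(1-e^{-ty})\big]=\big[\Phi(x,t)\Phi(y,t)\big]=x\log\frac{x+y}x+y\log\frac{x+y}y,\label{frullani1}\\
\big[\Phi(x,t)-\Phi(y,t)\big]=\log\frac xy.\label{frullani2}
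\end{gather}
Let $\alpha_\eps(t)=1-\E e^{-tY^\eps}$ and $\beta_\eps(t)=1-\E e^{-tW^\eps}$. Let $G(a)=a-\frac{1-(1-a)^{d+1}}{d+1}$, so that $G'(\alpha_\eps)=\beta_\eps$. By \eqref{frullani1},
\begin{equation}\label{parseval}
[A_\eps B_{\eps'}]=[\alpha_\eps\beta_{\eps'}],\qquad[G(\alpha_\eps)]=\E\Big[Y_0^\eps\log\frac{D^\eps}{Y_0^\eps}\Big].
\end{equation}
For the second identity, apply \eqref{frullani1} to the pairs $(Y^\eps_i,\,Y^\eps_0+\dots+Y^\eps_{i-1})$, sum over $i$, and use exchangeability. Define
\[\Psi(\eps)=\big[sG(\alpha_\eps)-s\alpha_\eps\beta_\eps+sB_\eps+e^{-\eps t-sB_\eps}-e^{-\eps t}\big].\]
The function in brackets is $O(\min(t^2,1))$, uniformly in $\eps$, and $\Psi(1)=0$. By \eqref{lipschitz}, the functions $\alpha_\eps,\beta_\eps,B_\eps$ are locally Lipschitz in $\eps$ with constant $O(\min(t,1))$. So $\Psi$ is locally Lipschitz, and for almost every $\eps$ we may differentiate under the integral.

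Let dots denote derivatives in $\eps$. The terms containing $\dot\alpha_\eps$ cancel. By \eqref{RDEeps}, those containing $\dot\beta_\eps$ or $\dot B_\eps$ add up to $s[A_\eps\dot B_\eps-\alpha_\eps\dot\beta_\eps]$, which vanishes by \eqref{parseval}. Using \eqref{RDEeps} and \eqref{parseval} once more, the remaining terms give
\begin{align*}
\Psi'(\eps)&=-[G(\alpha_\eps)]+[\alpha_\eps\beta_\eps-A_\eps B_\eps]+\int_0^\infty\E\big[Y^\eps(e^{-\eps t}-e^{-t/Y^\eps})\big]\frac{dt}t\\
&=-\E\Big[Y_0^\eps\log\frac{D^\eps}{Y_0^\eps}\Big]-\E[Y_0^\eps\log(\eps Y_0^\eps)]=-\E[Y_0^\eps\log(\eps D^\eps)].
\end{align*}
Thus \eqref{integralformula} equals $\lim_j\Psi(2^{-j})=[G(\alpha)-\alpha\beta+B-A]$, where the four functions now belong to the solution of \eqref{RDE}. By \eqref{frullani1} and \eqref{frullani2},
\[[G(\alpha)-\alpha\beta]=-\E\Big[W\log\Big(1+\frac{Y_0}W\Big)\Big],\qquad[B-A]=\E\log\frac W{Y_1}.\]
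The result does not depend on the subsequence, so \eqref{fH} completes the proof.
\end{proof}

\subsection{Large dimensions}

\begin{proof}[Proof of Theorem~\ref{thmconst}(c)]
In this proof the implicit constants are absolute. Let $X_\eps=D^\eps/(d+1)$, which has mean $1$. By \eqref{integralformula},
\[2c_d=\log\frac{d+1}e+\int_0^1\E[X_\eps\log X_\eps]\,d\eps.\]
The integrand is continuous and lies in $[0,\log(1/\eps)]$. It is positive for small dyadic $\eps$, because $Y$ is not constant. This gives the strict inequality.

By \eqref{RDEeps} and \eqref{superadd}, we have $t-A_\eps(t)\le sd\,(t/d-A_\eps(t/d))+t^2/2$. Iterating, $t-A_\eps(t)\le t^2/(2-2/d)$. By \eqref{superadd} and Jensen's inequality,
\[t-\frac{t^2}{2(d-1)}\le B_\eps(t)\le d(1-e^{-t/d}).\]
Hence, for $t\le d-1$,
\[\E[Y^\eps e^{-t/Y^\eps}]=e^{-t}\left(1+\frac{st^2}{2d}\right)+O\big(d^{-2}(1+t^4)e^{-t/2}\big).\]
For $t\ge d-1$, the left hand side is at most $e^{-(d-1)/2-\eps t/2}$, since $B_\eps$ is increasing. Integrate against $t^{k-1}/(k-1)!$. Uniformly in $\eps\ge d^{-4}$, we get
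\[\E(Y^\eps)^{k+1}=1+\frac{sk(k+1)}{2d}+O(d^{-2})\qquad(k=1,2,3).\]
So $\Var Y^\eps=s/d+O(d^{-2})$ and $\E(Y^\eps-1)^4=O(d^{-2})$. Consequently, $\Var X_\eps=s/d^2+O(d^{-3})$ and $\E(X_\eps-1)^4=O(d^{-4})$. As $x\log x=(x-1)+(x-1)^2/2+O(|x-1|^3)$, the integrand is $s/(2d^2)+O(d^{-3})$. The range $\eps<d^{-4}$ contributes $O(d^{-3})$. So the integral is $1/(4d^2)+O(d^{-3})$.
\end{proof}

\section{Fluctuations}\label{secCLT}

Let $L_S=\sum_{\sigma\in S}b_\sigma b_\sigma^T$. By Lemmas~\ref{tail} and~\ref{poly} below, for every $\delta>0$ there are a fixed $\eps$ and a polynomial $p$ such that $\Var(f(T)-\Tr p(L_{S_\eps}))\le\delta N$ for all large $n$. Together with Lemma~\ref{cumulants}, this shows that $\Var f(T)/N$ has a finite limit, and that $(f(T)-\E f(T))/\sqrt N$ converges to the centered Gaussian with this variance. The limit is positive by Lemma~\ref{positive}. By \eqref{fH}, Theorem~\ref{thmCLT} thus follows from these four lemmas.

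\subsection{The contribution of the deleted faces}

\begin{lemma}\label{tail}
For admissible $\eps$, we have $\Var(f(T)-f(S_\eps))\le C\eps^cN$.
\end{lemma}
\begin{proof}
First let $\eps$ be the smallest admissible scale, and let $\Sigma=\sum_{\sigma\in T}\|Q_{T-\sigma}b_\sigma\|^{-2}$. The double counting argument of~\cite{Mtorsion} gives
\[\E\Sigma\le\frac1n\binom n{d+1}\sum_{|A|=r-1}\det P[A]\le N^2.\]
By \eqref{update}, $|f(T)-f(S)|\le|T\setminus S|\log(d+1+\Sigma)$. The second moment of this bound is $O(N^{1/2}\log^2N)$, which is $O(\eps^{1/2}N)$. By the triangle inequality for standard deviations, it remains to prove that
\begin{equation}\label{onescale}
\Var(f(S)-f(\bar S))\le C\eps^cN
\end{equation}
for every admissible $\eps$ and $\bar\eps=2\eps$.

Let $t=\eps^{-\theta}$ and $k=\lceil\theta\log(1/\eps)\rceil$, with a sufficiently small $\theta>0$. Call a set of faces \emph{loose} if it is orthogonal to a nonzero vector $\phi\in\{0,\pm1\}^N$ with at most $k$ nonzero entries. We apply Lemma~\ref{poincare} to $F=f(S)-f(\bar S)$, taking $G=F$ on loose sets and $G=F-\log2$ on the others. Let $\Delta_\sigma$ be the difference in that lemma corresponding to $\sigma\in T$. Write
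\[X=\|Q_{S-\sigma}b_\sigma\|^2=\eps D,\qquad\bar X=\|Q_{\bar S-\sigma}b_\sigma\|^2=2\eps\bar D.\]
Then $X\le\bar X\le d+1$. Given $\sigma\in T$, the density of $\PP^\sigma$ shows that $1/X$ has expectation at most $1/\eps$, and $\bar X/X$ has expectation at most $2$.

For $\sigma\in T\setminus\bar S$, we have $|\Delta_\sigma|\le|\log X|+\log2$. So these faces contribute at most $C\eps N\log^2(1/\eps)$. From now on, we condition on $\sigma\in\bar S$. Then
\[\Delta_\sigma=\begin{cases}\log(X/\bar X)&\text{if $T-\sigma$ is loose},\\ \log(D/\bar D)&\text{otherwise}.\end{cases}\]
The conditional expectation of $e^{|\Delta_\sigma|}$ is bounded. So \eqref{onescale} follows once we show that $|\Delta_\sigma|\le\eps^c$ with conditional probability at least $1-C\eps^c$. For this we may assume that $\eps$ is small. Consider the following two events.

\emph{The event that $\bar D\le t^2$.} Suppose that $T-\sigma$ is loose, with witness $\phi$. As $\phi$ is not orthogonal to $\cZ$, the integer $\langle\phi,b_\sigma\rangle$ is nonzero. Hence $\bar X\ge1/k>2\eps t^2$. So on our event $T-\sigma$ is not loose. By Lemma~\ref{stab}, and because $D_\sigma\le2\bar D_\sigma$ and $\bar Y_\tau\le\bar D_\sigma+\bar\Xi_\sigma$ for $\tau\subset\sigma$,
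\[\E^\sigma\big[|D/\bar D-1|\one(\bar D\le t^2)\big]\le\E\big[|D_\sigma-\bar D_\sigma|\one(\bar D_\sigma\le t^2)\big]\le C(t^2\eps^c+\iota).\]

\emph{The event that a pattern $(U,J)$ of size at most $k$ occurs at $\sigma$.} Here $T-\sigma$ is loose. With $\phi$ as in \eqref{cocycle}, the dual vector \eqref{dual} is $(\Pi-Q_S)\phi$. So $1/X=\|\Pi\phi\|^2-\|Q_S\phi\|^2$, and similarly for $\bar X$. Hence
\[|\Delta_\sigma|\le(d+1)\left(\frac1X-\frac1{\bar X}\right)\le(d+1)\|Q_{\bar S}\phi\|^2\le(d+1)k\sum_{\tau\in U}Q_{\bar S}(\tau,\tau).\]
A given $\tau$ belongs to at most $2^{(d+1)k}$ occurring patterns of size at most $k$. Indeed, we can explore such a pattern from $\tau$, specifying for each of the at most $k$ faces of $T$ that we meet which of its $(d-1)$-faces are in $U$. Sum over $\sigma$, and use that $\E\Tr Q_{\bar S}=2\eps r$. It follows that this event contributes at most $Ck2^{(d+1)k}\eps$ to the conditional expectation of $|\Delta_\sigma|$.

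If $\theta$ is small, both bounds are at most $C\eps^c$. The two events are disjoint. By Lemmas~\ref{typeI} and~\ref{typeII}, their union has conditional probability at least $(1-q)+q-C\eps^c$. Markov's inequality completes the proof.
\end{proof}

\subsection{A central limit theorem at a fixed scale}

We combine a Poincar\'e inequality with polynomial approximation, as is common for linear eigenvalue statistics, see for example~\cite{AZ}.

\begin{lemma}\label{poly}
For fixed $\eps,\delta>0$, there is a polynomial $p$ such that $\Var(f(S)-\Tr p(L_S))\le\delta N$ for all large $n$.
\end{lemma}
\begin{proof}
For $z>0$, define $f_z$ like $f$, but with $zI$ added to the Gram matrix. Let $X_\sigma=\|Q_Sb_\sigma\|^2$. For $\sigma\notin S$, a Schur complement computation gives $f_z(S+\sigma)-f_z(S)=\log X^z_\sigma$, where $X^z_\sigma=z+zb_\sigma^T(z+L_S)^{-1}b_\sigma$. If $L_S^\dagger$ is the pseudoinverse, then
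\[0\le X_\sigma^z-X_\sigma\le z+zb_\sigma^TL_S^\dagger b_\sigma.\]
By \eqref{dual} and Lemma~\ref{identities}(a), $\E\Tr L_S^\dagger=\E\sum_{\sigma\in S}\|\phi_\sigma\|^2\le N/\eps$. Since $\log^2(1+u)\le u$ for $u\geq0$, Lemmas~\ref{poincare} and~\ref{identities}(a) give
\[\Var(f(S)-f_z(S))\le\frac1{n\eps}\E\sum_\sigma(X_\sigma^z-X_\sigma)\le\frac{2zN}{\eps^2}.\]

Fix a small $z$. We have $f_z(S)=\Tr g(L_S)$, where $g(x)=\log(1+x/z)+\frac{\log z}{d+1}x$. For any $a,\eta>0$, there is a polynomial $p$ with $|g'(x)-p'(x)|\le\eta e^{ax}$ on $[0,\infty)$, since polynomials multiplied by $e^{-ax}$ are dense in $C_0[0,\infty)$. Removing $\sigma\in S$ decreases $\Tr(g-p)(L_S)$ by
\[\int_0^1b_\sigma^T(g'-p')(L_S-ub_\sigma b_\sigma^T)\,b_\sigma\,du.\]
So by Lemma~\ref{poincare},
\[\Var\Tr(g-p)(L_S)\le(d+1)\eta^2\int_0^1\E\sum_{\sigma\in S}b_\sigma^T\exp\big(2a(L_S-ub_\sigma b_\sigma^T)\big)b_\sigma\,du.\]
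Expand the exponential. The $k$th power gives a sum over sequences of $k+1$ faces of $S$ in which consecutive faces are equal or adjacent, with weights at most $(d+1)^{k+1}$ in absolute value. Each step goes to one of at most $k$ earlier faces or to one of $O(n)$ new ones. By \eqref{marginals}, the expectation of this sum is at most $N(Ck)^k$ for $k\ge1$. So for a small constant $a$, the variance is at most $C\eta^2N$.
\end{proof}

\begin{lemma}\label{cumulants}
For a fixed $\eps$ and a fixed polynomial $p$, the variance of $N^{-1/2}\Tr p(L_S)$ converges. After centering, this variable converges in distribution to the Gaussian with the limiting variance.
\end{lemma}
\begin{proof}
Up to an additive constant, $\Tr p(L_S)$ is a linear combination with bounded coefficients of the variables $\one(A\subset S)$, where $A$ has bounded size and is connected under adjacency. The entries of $P$ between distinct nonadjacent faces vanish. So a joint cumulant of the variables $\one(A_i\subset S)$ vanishes unless $\bigcup A_i$ is connected. If this union has $j$ faces, the cumulant is $O(n^{-j})$ by \eqref{marginals}, and there are $O(Nn^j)$ connected sets of $j$ faces. Hence every cumulant of $\Tr p(L_S)$ of order at least two is $O(N)$, with a constant depending on $p$ and on the order. After normalization, the cumulants of order at least three tend to zero.

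Grouping the pairs $(A_1,A_2)$ by their order type, we see that the variance is a Laurent polynomial in $n$. Since it is $O(N)$, its ratio to $N$ converges.
\end{proof}

\subsection{The variance is of full order}

\begin{lemma}\label{positive}
We have $\lim_{n\to\infty}\Var f(T)/N>0$.
\end{lemma}
\begin{proof}
The limit exists by the previous three lemmas, so we may work along the subsequence of Section~\ref{secfixed}. We exhibit a statistic that correlates with $f(S)$. Fix dyadic $\eps<\bar\eps\le1/4$, and let
\[\chi_\tau=e^{-\bar Y_\tau}-\E e^{-\bar Y_\tau},\qquad a_\sigma=\sum_{\tau,\tau'\subset\sigma,\ \tau\ne\tau'}\chi_\tau\chi_{\tau'},\qquad H=\sum_{\sigma\in S\setminus\bar S}a_\sigma-\frac{\bar\eps-\eps}n\sum_\sigma a_\sigma D_\sigma.\]
The coefficients $a_\sigma$ depend only on $\bar S$. By Lemma~\ref{identities}(a) and \eqref{update}, we have $\E H=0$ and
\begin{align}
\E[f(S)H]&=\frac{\bar\eps-\eps}n\,\E\sum_\sigma a_\sigma D_\sigma\log(\eps D_\sigma),\label{fHcov}\\
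\E H^2&=\frac{\bar\eps-\eps}n\,\E\sum_\sigma a_\sigma^2D_\sigma+\frac{(\bar\eps-\eps)^2}{n^2}\,\E\sum_{\sigma,\sigma'}a_\sigma a_{\sigma'}\langle\xi_\sigma,\xi_{\sigma'}\rangle^2.\label{H2}
\end{align}
For \eqref{H2}, expand the square and use that $D_\sigma(S)D_{\sigma'}(S+\sigma)=D_\sigma D_{\sigma'}-\langle\xi_\sigma,\xi_{\sigma'}\rangle^2$.

The last term of \eqref{H2} is at most $\eps^{-2}\E\Tr M^2$, where $M=\frac1n\sum_\sigma a_\sigma b_\sigma b_\sigma^T$. The off-diagonal entries of $M$ contribute $O(N/n)$ to $\Tr M^2$. Each diagonal entry tends to zero in $L^2$ by Lemma~\ref{independence}, because the $\chi_\tau$ are centered. Thus $\limsup\E H^2/N\le C$, with $C$ independent of $\eps$ and $\bar\eps$.

By Lemma~\ref{independence}, the pairs $(\chi_\tau,Y_\tau)$ with $\tau\subset\sigma$ converge to independent copies $(\chi_i,Y_i^\eps)$ of a pair $(\chi,Y^\eps)$ with $\E\chi=0$. As in \eqref{parseval},
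\[D^\eps\log D^\eps-\sum_iY^\eps_i\log Y^\eps_i=\int_0^\infty\Big(\sum_i(1-e^{-tY^\eps_i})-1+e^{-tD^\eps}\Big)\frac{dt}{t^2}.\]
Any term that depends on only one of the pairs is orthogonal to $\chi_0\chi_1$. So \eqref{fHcov} gives
\[\lim\frac{\E[f(S)H]}N=d(\bar\eps-\eps)\int_0^\infty\big(\E[\chi e^{-tY^\eps}]\big)^2\big(\E e^{-tY^\eps}\big)^{d-1}\frac{dt}{t^2}.\]
As $\bar\eps\to0$, both $Y^{\bar\eps}$ and $Y^\eps$ converge in probability to $Y$, uniformly in $\eps<\bar\eps$. Hence $\E[\chi e^{-tY^\eps}]\to\Cov(e^{-Y},e^{-tY})$, which is positive since $Y$ is not constant. By Fatou's lemma, we can fix $\bar\eps$ so that the integral is bounded away from zero for all dyadic $\eps<\bar\eps$.

By the Cauchy--Schwarz inequality, $\liminf\Var f(S_\eps)/N$ is then bounded away from zero, uniformly in these $\eps$. Choosing $\eps$ small and applying Lemma~\ref{tail}, we obtain the statement.
\end{proof}

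\end{document}
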